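\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Traveling Wave Solutions of the Diffusive Hutchinson Equation: A Proof of the Has\'{\i}k--Trofimchuk Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all delays and speeds for which the diffusive Hutchinson equation has a traveling wave solution connecting $0$ with $1$. Such a solution exists if and only if the speed $c$ is at least $2$ and the delay does not exceed the first Hopf value $\tau_*(c)$ of the wave equation. This proves the conjecture of Has\'{\i}k and Trofimchuk, which is the analogue of Wright's conjecture for traveling waves. The main step is the nonexistence of periodic wave trains for $\tau\le\tau_*(c)$. Wave trains of short period are excluded by an inequality in the Hardy space, and the general case is reduced to this one by continuation along the Hopf branch.
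\end{abstract}

\section{Introduction}

Behind an invasion front, a population that is regulated with a time lag may settle at its carrying capacity or may oscillate forever. Deciding between these alternatives is a basic problem on traveling waves of delayed equations without a comparison principle. Lin and Ruan \cite{lr} treated it for Lotka-Volterra competition systems by means of contracting rectangles. For a single species, they proved that if more than half of the self-limitation is instantaneous, then a wave connecting $0$ with the carrying capacity exists at every admissible speed, whatever the delay is.

The delay does matter when there is no instantaneous self-limitation. The standard model is then the diffusive Hutchinson equation, or delayed KPP-Fisher equation,
\begin{equation}\label{pde}
\frac{\partial v(x,t)}{\partial t}=\Delta v(x,t)+v(x,t)[1-v(x,t-\tau)],\quad x\in\mathbb R .
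\end{equation}
A positive solution $v=\phi(x+ct)$ is a \emph{semi-wavefront} if $\phi$ is bounded, $\phi(-\infty)=0$ and $\liminf_{\xi\to\infty}\phi(\xi)>0$. It is a \emph{wavefront} if also $\phi(+\infty)=1$.

Wu and Zou \cite{wz} constructed monotone wavefronts for small delays. The parameters admitting monotone wavefronts were found by Kwong and Ou \cite{ko} and Gomez and Trofimchuk \cite{gt}; all of them have $\tau<0.561$. Fast wavefronts for $\tau\le3/2$ are due to Faria et al. \cite{fhw} and Faria and Trofimchuk \cite{ft}. Has\'{\i}k and Trofimchuk \cite{ht1} proved that semi-wavefronts exist exactly for $c\ge2$, and Solar and Trofimchuk \cite{st} proved their uniqueness. Ducrot and Nadin \cite{dn} related their behavior at $+\infty$ to periodic wave trains. The remaining question is which semi-wavefronts are wavefronts.

For $c\ge 2$, define $\omega_*>0$ and $\tau_*=\tau_*(c)$ by
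\begin{equation}\label{taustar}
\omega_*^2+\frac{\omega_*^4}{c^4}=1,\qquad \tau_*=\frac1{\omega_*}\arccos\Big(-\frac{\omega_*^2}{c^2}\Big).
\end{equation}
This is the first delay at which the wave equation, linearized at $1$, has purely imaginary eigenvalues. It decreases from $\tau_*(2)=1.8617\ldots$ to $\tau_*(\infty)=\pi/2$. It was shown in \cite{ht1} that wavefronts can exist only for $\tau\le\tau_*(c)$, and it was conjectured there (Conjecture 1) that this condition is sufficient. To our knowledge, the best sufficient condition valid for all $c\ge2$ has been $\tau\le3/2$, see Has\'{\i}k and Trofimchuk \cite{ht2}. The formal limit $c=\infty$ is a form of Wright's conjecture \cite{wr}, which was settled with computer assistance by B\'anhelyi et al. \cite{bckn} and van den Berg and Jaquette \cite{bj}.

In this paper we prove the conjecture for every speed, including $c=2$ and the endpoint $\tau=\tau_*(c)$:
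\[
\text{\eqref{pde} has a wavefront with speed $c$}\iff c\ge2\ \text{ and }\ \tau\le\tau_*(c).
\]
This is Theorem \ref{main}. It follows from Theorem \ref{noper}, which excludes periodic wave trains for $\tau\le\tau_*(c)$. We do not use \cite{bckn,bj}. The numerical bounds below require only values of elementary functions at finitely many stated points.

Three earlier ideas enter the proof. The amplitude estimates follow the scheme of Wright \cite{wr}, as do those of \cite{ht2}. Lemma \ref{hardy} adds remainder terms to an inequality of G\'erard and Grellier \cite{gg} from the theory of the cubic Szeg\H{o} equation. Lemma \ref{cross} is a second order version of the nesting of periodic orbits with different delays, which L\'opez-Nieto \cite{ln} established for first order equations.

Section 2 contains notation and a correlation inequality. Amplitudes are estimated in Section 3, and periodic solutions of short period are excluded in Section 4. The restriction on the period is removed in Section 5. Section 6 returns to \eqref{pde}, and Section 7 discusses what remains open.

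\section{Preliminaries}

Fix $c\ge2$, put $\ep=c^{-2}\in(0,1/4]$, and write $f_\tau(t)=f(t-\tau)$. The function $u(t)=\phi(ct)$ satisfies
\begin{equation}\label{u}
\ep u''-u'+u(1-u_\tau)=0 .
\end{equation}
Choose $a\ge b>0$ with $a+b=1$ and $ab=\ep$. In terms of $y=\ln u$ and $p=y'$, equation \eqref{u} reads
\begin{equation}\label{y}
e^{y_\tau}=P(p)+\ep p',\qquad P(p)=1-p+\ep p^2=(1-ap)(1-bp).
\end{equation}

Define $\psi\in(0,0.23832)$ by $\sin\psi=\ep\cos^2\psi$. Then $\omega_*=\cos\psi$ and $\theta_*:=\omega_*\tau_*=\pi/2+\psi$. The quotient $(\tau_*-\pi/2)/\ep=\psi\cot\psi+\frac\pi2\cos\psi\tan\frac\psi2$ increases from $1$ to $1.1637\ldots$, so
\begin{equation}\label{tb}
\pi/2+\ep\le\tau_*\le\bar\tau:=\pi/2+1.164\,\ep\le1.862 .
\end{equation}

\begin{definition}{\rm
A \emph{periodic solution} is a nonconstant periodic solution $y$ of \eqref{y} with $\tau>0$, given together with a period $T$. It is \emph{unimodal} if $y$ has exactly two zeros in $[0,T)$. We set
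\[
\omega=2\pi/T,\qquad\theta=\omega\tau,\qquad s=\ep\omega^2 .
\]
The mean of a $T$-periodic function $f$ is $\av f$, and $f_k=\av{fe^{-ik\omega t}}$ for $k\in\mathbb Z$.}
\end{definition}

For a periodic solution, $U=u-au'$ satisfies $U-bU'=uu_\tau>0$. Hence $U$ is positive at its minimum, and
\[
q=1-ap=U/u,\qquad r=u_\tau/q=1-b(\ln U)'
\]
are positive functions with mean $1$. With $\varrho=(1-r)/b$ we have
\begin{equation}\label{qr}
(\ln q)'=\varrho-p,\qquad(\ln r)'=p+p_\tau-\varrho .
\end{equation}

A second set of variables is convenient for pointwise estimates. Let $\kappa=1-2\ep=a^2+b^2$, $\beta=2\ep/\kappa\in(0,1]$ and $F(\xi)=\kappa\ln P(-\xi/\kappa)$. Then $F$ is a concave increasing bijection of $(-\kappa/a,\infty)$ onto $\mathbb R$, with $F(0)=0$, $F'(0)=1$, and $1\le a/\kappa\le1.208$. By Jensen's inequality and the identity $P'^2=1-4\ep+4\ep P$,
\begin{equation}\label{F}
F'(\xi)=\frac a{1+a\xi/\kappa}+\frac b{1+b\xi/\kappa}\ge\max\Big\{\frac1{1+\xi},\ \frac{4\ep}{1+\beta\xi}\Big\}.
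\end{equation}
Put $X=\kappa y$, $z=-\kappa p$, $w=F^{-1}(X)$ and $\sigma=z-w_\tau$. Then \eqref{y} becomes
\begin{equation}\label{z}
X'=-z,\qquad \ep z'=m\sigma,\qquad m=1+\tfrac\beta2(z+w_\tau)>0 .
\end{equation}
At an extremum of $z$ we have $z=w_\tau$. Thus the range of $z$ lies in that of $w$, and both functions change sign. Moreover,
\[
\ep p'-(1-\ep p)p=u_\tau-1,\qquad \ep p''-(1-2\ep p)p'=u_\tau p_\tau .
\]
Rolle's theorem with integrating factors therefore shows that, for a unimodal solution, each of $z$ and $z'$ has exactly two zeros per period.

\begin{lemma}\label{corr}
Every periodic solution satisfies
\[
\av{pp_\tau}\le-s\av{p^2},\qquad\av{zz_\tau}\le-4\av{\sigma^2}.
\]
\end{lemma}
\begin{proof}
Write $P=P(p)$. Integration by parts and \eqref{y} give
\[
-\av{pp_\tau}=\av{p'\ln u_\tau}=\ep^{-1}\av{(u_\tau-P)\ln(u_\tau/P)}.
\]
The last integrand is at least $4(\sqrt{u_\tau}-\sqrt P)^2$. Since $u_\tau=P(-w_\tau/\kappa)$ and $|d\sqrt P/dp|\ge\sqrt\ep$, the second inequality follows.

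The integrand is also at least $2(u_\tau-P)^2/(u_\tau+P)=\ep^2p'^2/(P+\ep p'/2)$. Let $p_-<0<p_+$ be the extreme values of $p$, and let $h=\sqrt{(p_+-p)(p-p_-)}$. Then
\begin{equation}\label{cal}
\frac{p'^2}{P+\ep p'/2}\ge\frac{2\omega|p'|h}{\sqrt P}-\omega^2h^2\Big(1+\frac{\ep p'}{2P}\Big).
\end{equation}
The subtracted term has mean $\omega^2(|p_+p_-|-\av{p^2})$. Using $\sqrt P\le1-p/2$ and putting $l_\pm=1-p_\mp/2$, we obtain
\[
\Big\langle\frac{|p'|h}{\sqrt P}\Big\rangle\ge\frac\omega\pi\int_{p_-}^{p_+}\frac{h\,dp}{1-p/2}
=2\omega\big(\sqrt{l_+}-\sqrt{l_-}\big)^2\ge2\omega(l_+-1)(1-l_-)=\frac\omega2|p_+p_-| .
\]
So the left side of \eqref{cal} has mean at least $\omega^2\av{p^2}$, which is the first inequality.
\end{proof}

\section{Amplitude of Periodic Solutions}

Denote the ranges of $w$ and $X$ by $[-\mu,\nu]$ and $[-N,M]$. By \eqref{F} and \eqref{z},
\begin{equation}\label{slope}
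\nu\le e^M-1,\qquad\mu\le1-e^{-N},\qquad-\nu\le(\ln(1+w))'\le\mu .
\end{equation}

\begin{lemma}\label{amp}
A periodic solution with $\tau\le\tau_*$ satisfies $M\le0.68$, $N\le1.301$, $\nu\le0.974$, $\mu\le0.73$, and
\begin{equation}\label{sector}
0.698\le F(\xi)/\xi\le1.8\quad\text{for }\xi\in[-\mu,\nu]\setminus\{0\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $X(0)=M$. Then $z(0)=0$ and $w_\tau(0)\le0$. If $t_1\in[0,\tau)$ is the first nonnegative zero of $w_\tau$, then $z(t_1)\ge0$ by \eqref{z}. The functions $Z(t)=z(t_1-t)$ and $W(t)=w_\tau(t_1-t)$ satisfy
\begin{equation}\label{back}
\ep Z'=\Pi(W)-\Pi(Z),\qquad\Pi(\xi)=\xi+\beta\xi^2/2,
\end{equation}
and $W\ge\underline W:=e^{-\mu t}-1$ for $t\ge0$. Define $\underline Z$ by $\ep\underline Z'=\underline W-\underline Z$, $\underline Z(0)=0$. Since $\underline W\le\underline Z\le0$ and $0\le\Pi'\le1$ on $[-1,0]$, it is a lower solution of \eqref{back}. As $X(t_1-\tau)=0$,
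\[
M=-\int_{t_1}^\tau Z\,dt\le-\int_0^{\bar\tau}\underline Z\,dt=\int_0^\infty g(\bar\tau-\ep t)e^{-t}dt,
\]
where $g(t)=\int_0^{\max\{t,0\}}(1-e^{-\mu\xi})d\xi$. The right side is convex in $\ep$ and has positive derivative at $\ep=0$, so it is largest at $\ep=1/4$. Therefore
\[
M\le\Phi(\mu):=\int_0^{1.862}(1-e^{-\mu t})(1-e^{-4(1.862-t)})\,dt .
\]
The function $\Phi$ is increasing and concave, and
\[
\Phi(\mu)=1.612-\frac1\mu+\frac{4e^{-1.862\mu}}{\mu(4-\mu)}-\frac{\mu e^{-7.448}}{4(4-\mu)} .
\]

At a minimum of $X$ the same argument gives $N\le\int_0^{\bar\tau}\overline Z\,dt$. Here $\overline Z$ solves \eqref{back} with $\overline Z(0)=0$ and with $W$ replaced by $\overline W=\min\{e^{\nu t}-1,\nu\}$. We have $0\le\overline Z\le\overline W$ and
\[
\overline W-\overline Z\le\ep\overline Z'\le\big(1+\tfrac12(\overline Z+\nu)\big)(\overline W-\overline Z).
\]
Since $\overline W=\nu$ for $t\ge1$ and $(\bar\tau-1)/\ep>3.4$, the left inequality gives $\overline Z(\bar\tau)\ge0.96\nu$. The right one then gives
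\[
\int_0^{\bar\tau}(\overline W-\overline Z)\,dt\ge\ep\int_0^{0.96\nu}\frac{d\xi}{1+(\xi+\nu)/2}\ge\frac{3.84\,\ep\nu}{4+3\nu}.
\]
We integrate $\overline W$ and note that the resulting bound for $N$ increases with $\ep$. Thus
\[
N\le\nu\Psi(\nu),\qquad\Psi(\nu):=1.862-\frac{0.96}{4+3\nu}-\frac{(1+\nu)\ln(1+\nu)-\nu}{\nu^2},
\]
and $\Psi$ is increasing. Starting from $\mu\le1$ and using \eqref{slope}, we obtain row by row the upper bounds
\[
\begin{array}{cccc}
\mu&M&\nu&N\\ \hline
1&0.8192&1.27&1.744\\
0.83&0.7314&1.08&1.458\\
0.77&0.6968&1.01&1.354\\
0.742&0.68&0.974&1.301
\end{array}
\]
and finally $\mu\le0.73$.

The quotient $F(\xi)/\xi$ is decreasing, and $M/\nu\ge\ln(1.974)/0.974>0.698$. It remains to show $N\le1.8\mu$. For $\mu\le0.6$ this follows from $F'(\xi)\le(1+1.208\xi)^{-1}$ on $[-\mu,0]$. For $0.6\le\mu\le0.73$, concavity and the values $\Phi(0.5)>0.5129$, $\Phi(0.6)<0.5869$ give
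\[
\Phi(\mu)\le0.587+0.74(\mu-0.6)\le\ln(1+1.345\mu).
\]
Hence $N\le1.345\,\Psi(0.974)\mu<1.8\mu$.
\end{proof}

\begin{lemma}\label{mean}
A unimodal solution with $\tau\le\tau_*$ satisfies $J:=-\av{\ln u}\le0.42\,\omega/\kappa$.
\end{lemma}
\begin{proof}
At an extremum of $\sigma$ we have $m\sigma=-\ep z_\tau/F'(w_\tau)$, and $\ep/F'(w_\tau)\le(m-\beta\sigma/2)/4$ by \eqref{F}. At a positive maximum this gives $\sigma\le\mu/4$. At a negative minimum $m/\beta\ge0.27+|\sigma|/2$, so $|\sigma|\le\frac\nu4\big(1+\frac{|\sigma|}{0.54+|\sigma|}\big)$. Consequently
\[
-0.34\le\sigma\le0.1825 .
\]
During one period $z$ passes each of its levels once upwards, with $\sigma>0$, and once downwards, with $\sigma<0$. Since $\sigma\,dt=\ep\,dz/(1+\beta(z-\sigma/2))$,
\begin{align*}
\int_0^T\sigma\,dt&\le\ep\int_{-0.73}^{0.974}\Big[\frac1{1+\beta(z-0.092)}-\frac1{1+\beta(z+0.17)}\Big]dz\\
&=\ep\int_{-0.092}^{0.17}\Big[\frac1{1+\beta(\xi-0.73)}-\frac1{1+\beta(\xi+0.974)}\Big]d\xi\le0.194,
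\end{align*}
the last integral being largest for $\beta=1$. On the set $\{zw_\tau<0\}$ we have $|w_\tau|=|\sigma|-|z|$ and $m\ge0.83$, and $z$ has the sign of $\sigma$. Hence, over one period,
\[
\int_{\{zw_\tau<0\}}|w_\tau|\,dt=\ep\int_{\{zw_\tau<0\}}\Big(1-\frac z\sigma\Big)\frac{|z'|}m\,dt\le\frac{0.1825+0.34}{8\cdot0.83}<0.08 .
\]
Next, $(1+\beta z)\sigma=\ep z'+\beta\sigma^2/2$, so $\int_{\{z>0\}}\sigma\,dt\ge0$. It follows that $\int_{\{z>0\}}w_\tau\,dt\le\int_{\{z>0\}}z\,dt=M+N$, and so $\int_0^T\max\{w,0\}\,dt\le2.061$. By \eqref{sector}, $-X\le1.102\max\{w,0\}-1.8w$. As $\av w=-\av\sigma$, we conclude that
\[
T\kappa J\le1.102\cdot2.061+1.8\cdot0.194<0.42\cdot2\pi .
\]
\end{proof}

\section{Periodic Solutions of Short Period}

\subsection{The Period $5\tau$}

The following lemma has no restriction on $\tau$. It will confine the Hopf branch in Section 5.

\begin{lemma}\label{five}
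No periodic solution satisfying \eqref{sector} has $T=5\tau$.
\end{lemma}
\begin{proof}
Let $n=w-X$. Then $n\ge0$ by the concavity of $F$, and $5n^2\le X^2$ by \eqref{sector}. Also $\av{wz}=-\av{wX'}=0$. Together with Lemma \ref{corr}, this gives
\begin{equation}\label{form}
\av{5n^2-X^2-3nn_\tau+8zz_\tau+32\sigma^2-5wz}\le0 .
\end{equation}
With $\gamma=\cos k\theta$, the $k$th harmonic contributes
\[
(5-3\gamma)|w_k-X_k|^2-|X_k|^2+8\gamma|z_k|^2+32|e^{ik\theta}z_k-w_k|^2-5\,{\rm Re}(w_k\bar z_k)
\]
to the left side. This is nonnegative if $z_k=0$, in particular for $k=0$. Otherwise $X_k/z_k$ is purely imaginary. Minimizing over $w_k$ and over all such $X_k$, we find that the contribution is at least $|z_k|^2$ times
\[
32\gamma^2+8\gamma-\frac{(32\gamma+5/2)^2}{37-3\gamma}-(1-\gamma^2)\Big(\frac{31}{32}-\frac1{5-3\gamma}\Big)^{-1}.
\]
If $T=5\tau$, then $\gamma$ is $1$, $\cos\frac{2\pi}5$ or $\cos\frac{4\pi}5$. The last expression then exceeds $4.9$, $0.02$ or $0.18$, respectively, which contradicts \eqref{form}.
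\end{proof}

\subsection{An Inequality in the Hardy Space}

\begin{lemma}\label{hardy}
Let $\rho>0$ be smooth and periodic with $\av\rho=1$. Put
\[
d_k=k(\ln\rho)_k-\rho_k\ \ (k\ge1),\qquad Y=e^{-\av{\ln\rho}}\ge1,\qquad G(Y)=Y^2+2Y-2 .
\]
There is a nonincreasing summable sequence $\pi_k\ge|\rho_k|^2$, $k\ge1$, such that
\[
D(\rho):=\sum_{k\ge1}d_k\bar\rho_k=\sum_{k\ge1}(\pi_k-|\rho_k|^2).
\]
The sum $D_2(\rho)$ of the first two terms on the right satisfies
\[
|d_1|^2\le(Y-1)D_2(\rho),\qquad|d_1|^2+|d_2|^2\le G(Y)D_2(\rho).
\]
If $D_2(\rho)=0$, then $\rho_k=\rho_1^k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Let $l_k=(\ln\rho)_k$ and
\[
f(\xi)=\exp\Big(\tfrac12l_0+\sum_{k\ge1}l_k\xi^k\Big)=\sum_{j\ge0}f_j\xi^j .
\]
Then $|f(e^{i\omega t})|^2=\rho(t)$, so $f$ has norm $1$ in the Hardy space $H^2$. Also $f_0^2=1/Y$ and $f_1=l_1f_0$. If $S$ is the backward shift, then $\rho_k=(S^kf,f)$. Put $\pi_k=\|S^kf\|^2$ and $g_k=S^kf-\rho_kf$. Then $g_k\perp f$ and $\|g_k\|^2=\pi_k-|\rho_k|^2$. We have
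\[
f\sum_{k\ge1}kl_k\xi^k=\xi f'=\sum_{k\ge1}\xi^kS^kf .
\]
Taking the inner product with $f$ gives $\sum kl_k\bar\rho_k=\sum j|f_j|^2=\sum\pi_k$, which is the formula for $D(\rho)$.

The same identity gives $f\sum d_k\xi^k=\sum\xi^kg_k$, whence
\[
f_0d_1=g_1(0),\qquad f_0d_2=g_2(0)+g_1'(0)-l_1g_1(0).
\]
Since $g_k\perp f$, we have $|g_k(0)|^2\le(1-1/Y)\|g_k\|^2$. Moreover,
\[
|g_1'(0)-l_1g_1(0)|^2\le(1+|l_1|^2)\|g_1\|^2\le Y\|g_1\|^2 .
\]
Thus $|d_1|^2\le(Y-1)D_2(\rho)$ and $|d_2|^2\le(Y^2+Y-1)D_2(\rho)$. Finally, $g_1=0$ means $Sf=\rho_1f$.
\end{proof}

The bound $D(\rho)\ge0$ is the inequality of \cite{gg}. We apply the lemma to $q$ and $r$, and denote the two sequences $(d_k)$ by $\xi$ and $\eta$. Identify $p$ and $\varrho$ with their Fourier coefficients for $k\ge1$, and use the inner product of $\ell^2$. Let
\[
A=1-ia\omega,\quad B=1-ib\omega,\quad\zeta=AB-1=-s-i\omega,\quad E_k=e^{-ik\theta},
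\]
and let $E$ be multiplication by $(E_k)$. Then \eqref{qr} becomes
\begin{equation}\label{AB}
\varrho=Ap+i\omega\xi,\qquad(1+E)p=B\varrho+i\omega\eta,
\end{equation}
where $(\xi,p)=-D(q)/a$ and $(\eta,\varrho)=-D(r)/b$. In particular,
\begin{equation}\label{Ez}
(E-\zeta)p=i\omega(B\xi+\eta).
\end{equation}

\begin{lemma}\label{freq}
Every periodic solution has $\omega\le\omega_*$.
\end{lemma}
\begin{proof}
We have $(\varrho,p)=A\|p\|^2-i\omega D(q)/a$, so $\|\varrho\|\ge|A|\|p\|$. Likewise $\|(1+E)p\|\ge|B|\|\varrho\|$. By Lemma \ref{corr}, $\|(1+E)p\|^2\le(2-2s)\|p\|^2$. Hence $(1-s)^2+\omega^2\le2-2s$, that is, $\omega^2+\ep^2\omega^4\le1$.
\end{proof}

To estimate $\theta$ as well, we introduce a multiplier $\lambda\ge0$ and set
\[
h_k=\sin k\theta-\omega-\lambda(\cos k\theta+s),\qquad \gamma_k=h_k+\frac{|E_k-\zeta|^2}{4\omega}.
\]

\begin{lemma}\label{key}
Consider a unimodal solution with $\tau\le\tau_*$. Suppose that $h_2\le0$ and
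\begin{equation}\label{tail}
\sum_{k=3}^L\max\{\gamma_k,-\omega/2\}\le0\quad\text{for all }L\ge3 .
\end{equation}
Then $h_1>0$ and
\begin{equation}\label{Lam}
h_1\ge\Lambda|E_1-\zeta|^2,\qquad\Lambda=\frac{1-\frac12\sqrt s\,G(e^{J/2})}{(1-\ep)\,\omega\,(e^J-1)}>0 .
\end{equation}
\end{lemma}
\begin{proof}
Take the inner product of \eqref{Ez} with $p$, and substitute $p=(\varrho-i\omega\xi)/A$ in $(\eta,p)$. The imaginary part of the result is
\begin{equation}\label{im}
\sum_{k\ge1}(\sin k\theta-\omega)|p_k|^2=\omega\Big(\frac{D(q)}a+\frac{D(r)}{b|A|^2}\Big)+\sum_{k\ge1}\chi_k,
\qquad\chi_k=\omega^2\,{\rm Im}\frac{\eta_k\bar\xi_k}{\bar A}.
\end{equation}
By Lemma \ref{corr}, the left side is at most $\sum h_k|p_k|^2$.

Put $\Delta=D_2(q)/a+D_2(r)/(b|A|^2)$. If $\Delta=0$, then $p_1p_2\ne0$ and $\xi_k=\eta_k=0$ for $k=1,2$. By \eqref{Ez} this forces $E_1=E_2=\zeta$, which is impossible since $\zeta$ is not real. So $\Delta>0$.

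The constants of Lemma \ref{hardy} satisfy $Y_qY_r=e^J$, and $J\le0.84$ by Lemma \ref{mean}. For such a fixed product, $G(Y_q)G(Y_r)$ is a decreasing function of $Y_q+Y_r$. It is therefore at most $G(e^{J/2})^2$, and $G(e^{J/2})<4$. By the Cauchy--Schwarz inequality,
\[
|\chi_1+\chi_2|\le\frac{\omega^2G(e^{J/2})}{|A|}\sqrt{D_2(q)D_2(r)}\le\tfrac12\sqrt s\,G(e^{J/2})\,\omega\Delta .
\]
For $k\ge3$ write $v_\pm=\eta_k\pm B\xi_k$. Since $AB=1-s-i\omega$, completing the square in $v_-$ and using \eqref{Ez} gives
\[
\chi_k=\frac{\omega^2\big[\omega|v_-|^2-\omega|v_+|^2+2(1-s)\,{\rm Im}(v_-\bar v_+)\big]}{4|AB|^2}
\ge-\frac\omega4|v_+|^2=-\frac{|E_k-\zeta|^2}{4\omega}|p_k|^2 .
\]
Let $\tilde\pi_k=\pi_k/a^2\ge|p_k|^2$, where $\pi_k$ belongs to $q$. As $a\ge1/2$, we deduce from \eqref{im} that
\[
\Big(1-\tfrac12\sqrt s\,G(e^{J/2})\Big)\omega\Delta\le h_1|p_1|^2+\sum_{k\ge3}\Big[\gamma_k|p_k|^2-\frac\omega2(\tilde\pi_k-|p_k|^2)\Big].
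\]
Each bracket is at most $\max\{\gamma_k,-\omega/2\}\tilde\pi_k$. Since $\tilde\pi_k$ is nonincreasing, the sum is nonpositive by \eqref{tail} and Abel summation. The left side is positive because $s\le1/4$. Hence $h_1>0$ and $p_1\ne0$.

Finally, \eqref{Ez} and Lemma \ref{hardy} give
\[
|E_1-\zeta|^2|p_1|^2\le\omega^2\big[a|B|^2(Y_q-1)+b|A|^2(Y_r-1)\big]\Delta\le\omega^2(1-\ep)(e^J-1)\Delta .
\]
Here we used $b|A|^2=b+as\le a+bs=a|B|^2\le1-\ep$. This proves \eqref{Lam}.
\end{proof}

\subsection{Choice of the Multiplier}

We can write $\gamma_k=R\sin(k\theta-\varphi)-C$, where
\[
R=\sqrt{\frac14+\Big(\lambda-\frac s{2\omega}\Big)^2},\quad\varphi=\arctan\Big(2\lambda-\frac s\omega\Big),\quad C=\omega+\lambda s-\frac{1+\omega^2+s^2}{4\omega}.
\]

\begin{lemma}\label{sum}
Let $2\pi/5\le\theta\le2\pi/3$ and $\pi\le3\theta-\varphi\le3\pi/2$. Suppose that $C\ge0$, $C+R\cos\theta\ge0$, $C+R\cos\frac\theta2\ge\frac\omega2$ and
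\begin{equation}\label{cond}
\max\Big\{R-C,\ 2R\cos\frac\theta2-2C\Big\}\le\frac\omega2+\min\Big\{\frac\omega2,\ C+R\cos\theta\Big\}.
\end{equation}
Then \eqref{tail} holds.
\end{lemma}
\begin{proof}
A positive term has $2n\pi<k\theta-\varphi<(2n+1)\pi$ for some $n\ge1$. For each $n$ there are at most three such terms, and they are consecutive. Since $1+2\cos\theta\le2\cos\frac\theta2$, their sum is at most the left side of \eqref{cond}. They come after the indices $j,j+1\ge3$ defined by $j\theta-\varphi\le2n\pi-\pi/2<(j+1)\theta-\varphi$. One of these two angles is within $\theta/2$ of $2n\pi-\pi/2$, and the other is within $\theta$. So the two terms are nonpositive, and their sum is at most minus the right side of \eqref{cond}.
\end{proof}

\begin{theorem}\label{short}
There is no unimodal solution in either of the following cases:
\[
{\rm(I)}\ \ \tau\le\tau_*,\ \ \theta\ge\pi/2;\qquad\qquad{\rm(II)}\ \ \tau=\tau_*,\ \ 2\pi/5\le\theta\le\pi/2 .
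\]
\end{theorem}
\begin{proof}
By \eqref{tb} and Lemma \ref{freq}, $0.537\theta\le\omega\le1$. Put $\delta=\max\{\pi/2-\theta,0\}\le\pi/10$. Convexity in $\omega$ and in $\delta$ reduces the second inequality in
\begin{equation}\label{Cb}
\frac{1+\omega^2+s^2}{4\omega}\le\frac14\Big(\frac1\omega+\omega+\frac{\omega^3}{16}\Big)\le0.517+0.087\delta
\end{equation}
to its endpoint values. Also $\theta\le\theta_*<1.81$, so $R\cos\frac\theta2\ge0.3$. Hence $C+R\cos\frac\theta2\ge\omega-\frac14\ge\frac\omega2$ for every $\lambda\ge0$.

\emph{Case} (I). Write $\theta=\pi/2+d$ with $0\le d\le\psi$, and take $\lambda=2\theta/\pi$. Since $\omega\ge\theta/\tau_*$,
\[
\frac{h_1}\theta\le H(\theta):=\frac{\sin\theta}\theta-\frac1{\tau_*}-\frac2\pi\Big(\cos\theta+\frac{\ep\theta^2}{\tau_*^2}\Big).
\]
We have $H(\theta_*)=0$. On $[\pi/2,\theta_*]$,
\[
H'(\theta)=-\frac{\sin\theta-\theta\cos\theta}{\theta^2}+\frac2\pi\Big(\sin\theta-\frac{2\ep\theta}{\tau_*^2}\Big)\ge-0.43+\frac2\pi(0.97-0.275)>0 .
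\]
So $h_1\le0$. Furthermore,
\[
h_2-h_1=2\sin\frac\theta2\,\sin\frac{3\theta}2\,\Big(\lambda-\tan\Big(\frac\pi4+\frac{3d}2\Big)\Big)\le0 .
\]
From $h_1\le0$ we get $\omega+\lambda s\ge\cos d+\lambda\sin d\ge1+d$, so $C\ge0.483+d$. Also $R\le1.119+0.64d$, $\omega\ge0.84$ and $60^\circ<\varphi<67^\circ$. Thus $C+R\cos\theta\ge0.41$. The left side of \eqref{cond} is at most $0.64$ and the right side is at least $0.83$. Lemmas \ref{sum} and \ref{key} now give $h_1>0$, a contradiction.

\emph{Case} (II). Here $\theta=\pi/2-\delta$, and we take $\lambda=1-3\delta$. By \eqref{tb}, $\theta\le\frac\pi2\omega+1.164s/\omega$ and $1/\omega\le1.862/\theta$. Hence
\begin{equation}\label{line}
\omega+\frac{1.38}\theta\,s\ge\frac{2\theta}\pi .
\end{equation}

We first check that $h_2\le0$. If $\lambda\ge1.38/\theta$, then $\omega+\lambda s\ge1-2\delta/\pi$, and so
\begin{equation}\label{easy}
h_2\le2\delta+\lambda-1+\frac{2\delta}\pi\le0,\qquad h_1\le-0.87\sin\delta+\frac{2\delta}\pi\le0 .
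\end{equation}
If $\lambda\le1.38/\theta$, a convex combination of \eqref{line} and $\omega\ge0.537\theta$ gives $\omega+\lambda s\ge0.537\theta+0.072\lambda\theta^2$. Taylor's formula gives $\sin2\delta\le2\delta-1.3\delta^3$ and $\cos2\delta-0.072\theta^2\le0.8224+0.2262\delta-2\delta^2$. Therefore
\[
h_2\le\sin2\delta+\lambda(\cos2\delta-0.072\theta^2)-0.537\theta\le-0.021+0.3\delta-1.2\delta^2<0 .
\]

Next we check \eqref{tail}. In both subcases $\omega+\lambda s\ge0.537\theta+0.113\lambda$. Also $R$ is bounded by the convex function $(\frac14+\max\{\lambda,\frac18-\lambda\}^2)^{1/2}$ of $\delta$. With \eqref{Cb}, this yields
\[
C\ge0.439-0.97\delta>0,\qquad R\le1.119-1.95\delta,\qquad\omega\ge0.843-0.537\delta .
\]
For $0\le\delta\le\pi/10$ these bounds imply
\begin{gather*}
R\le C+\omega,\qquad R\le2C+\omega/2,\\
(0.708+0.354\delta)R\le C+\omega/2,\qquad\sqrt2R\le3C+\omega/2 .
\end{gather*}
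Since $\cos\theta\ge0$, $\cos\frac\theta2\le0.708+0.354\delta$ and $2\cos\frac\theta2-\cos\theta\le\sqrt2$, condition \eqref{cond} follows. From $2\lambda-\frac14\le\tan\varphi\le2\lambda$ we get $-3\delta\le\varphi\le\pi/2-3\delta$. So Lemmas \ref{sum} and \ref{key} apply. In particular $h_1>0$, and \eqref{easy} shows that
\[
\lambda<1.38/\theta\le\ell:=0.88+0.7\delta .
\]

It remains to contradict \eqref{Lam}. Put $x_1=\cos\theta+s$ and $x_2=\sin\theta-\omega$, so that $h_1=x_2-\lambda x_1$ and $|E_1-\zeta|^2=x_1^2+x_2^2$. By \eqref{line},
\[
\ell x_1-x_2\ge\ell\sin\delta+1-\cos\delta-2\delta/\pi\ge\delta(0.228+1.18\delta).
\]
The largest eigenvalue of the quadratic form $(x_2-\lambda x_1)(\ell x_1-x_2)$ is $(\ell-\lambda)^2/(2\Sigma)$, where
\[
\Sigma=\sqrt{(1+\ell^2)(1+\lambda^2)}+1+\ell\lambda\ge\frac{1+\ell}{\sqrt2}+1+0.88\lambda\ge3.2-2.15\delta .
\]
Consequently \eqref{Lam} implies
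\[
\Lambda\le\Lambda_+:=\frac{(3.7\delta-0.12)^2}{2\delta(0.228+1.18\delta)(3.2-2.15\delta)} .
\]
In the present range $3.7\delta-0.12=\ell-\lambda>0$, and there $\Lambda_+$ increases with $\delta$.

On the other hand, $\tau=\tau_*$ gives $\omega\le\theta/(\pi/2+\ep)$. With $\Omega=\theta/1.82$, it follows that $\omega/\kappa\le2\Omega$, $\sqrt s\le\Omega/2$ and $(1-\ep)\omega^2/\kappa\le3\Omega^2/2$, the worst case being $\ep=1/4$ each time. Lemma \ref{mean} and the monotonicity of $(e^J-1)/J$ then give
\[
\Lambda\ge\Lambda_-:=\frac{4-\Omega\,G(e^{0.42\Omega})}{3\Omega(e^{0.84\Omega}-1)},
\]
and $\Lambda_-$ decreases with $\theta$. On each interval below we evaluate $\Lambda_+$ at the left endpoint and $\Lambda_-$ at the right endpoint:
\[
\begin{array}{c|cccc}
\theta&[72^\circ,76^\circ]&[76^\circ,80^\circ]&[80^\circ,84^\circ]&[84^\circ,90^\circ]\\ \hline
\Lambda_+\le&1.145&0.912&0.647&0.327\\
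\Lambda_-\ge&1.155&0.938&0.755&0.530
\end{array}
\]
Thus $\Lambda_+<\Lambda_-$, a contradiction.
\end{proof}

\section{Nonexistence of Periodic Solutions}

\subsection{Intersections of Phase Curves}

The \emph{phase curve} of a solution $y$ of \eqref{y} is the curve $t\mapsto(y(t),y'(t))$. By Nussbaum \cite{nu}, a solution on $\mathbb R$ with bounded phase curve is real analytic.

\begin{lemma}\label{cross}
Let $y$ and $\tilde y$ solve \eqref{y} on $\mathbb R$ with the same $\ep$ and with delays $\tau,\tilde\tau>0$.
\begin{enumerate}
\item[(i)] If each of them is periodic or zero and their phase curves meet, then $\tilde y$ is a translate of $y$. In particular, periodic solutions have only simple zeros.
\item[(ii)] If $\tilde y$ is a periodic solution and $(y,y')\to0$ as $t\to\pm\infty$, then the phase curves do not meet.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the curves meet, say at $t=0$ for both, and that $\tilde y$ is not a translate of $y$. For $n\in\mathbb Z$ put
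\[
f_{2n}(t)=y(t-n\tau)-\tilde y(t-n\tilde\tau),\qquad f_{2n+1}=f_{2n}' .
\]
By \eqref{y}, $f_j'=\alpha_jf_j+\beta_jf_{j+1}$ with smooth coefficients and $\beta_j>0$. By analyticity and compactness of the translates, the number of zeros of $f_{2n}$ in a unit interval is bounded uniformly in $n$ and in the interval. Zeros are counted with multiplicity.

Suppose that $f_i,\dots,f_j$ vanish at some time while $f_{i-1}$ and $f_{j+1}$ do not. Then the signs of $f_i,\dots,f_{j+1}$ alternate just before this time and agree just after it. So the number of sign changes in $f_{i-1},\dots,f_{j+1}$ drops by at least $j-i$. Let $V(t)$ be the number of sign changes in $f_0,\dots,f_{2L}$. Let $Z_j$ be the number of zeros of $f_j$ in an interval $(t_1,t_2)$ at whose ends none of these functions vanishes. As in the Budan--Fourier theorem, summing over the zeros gives
\begin{equation}\label{bf}
K\le Z_{2L}-Z_0+V(t_1)-V(t_2),
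\end{equation}
where $K$ is the sum of the drops with $0<i\le j<2L$.

At $t=0$ there is a finite maximal run of zeros $f_i,\dots,f_j$ with $i\le0<j$. For small $h>0$, the functions $f_{i-1}$, $f_{j+1}$ have no zeros in $[-h,h]$, and the numbers $f_{i-1},\dots,f_{j+1}$ are nonzero at $\pm h$ with fewer sign changes at $h$ than at $-h$. These properties persist under small perturbations. Call $(n,t_0)$ a \emph{return} if they hold for $f_{l+2n}(t_0+\cdot)$, $i-1\le l\le j+1$. Returns that are far apart contribute separately to $K$.

In case (i), $(n,t_0)$ is a return whenever $t_0-n\tau$ and $t_0-n\tilde\tau$ are close to multiples of the periods of $y$ and $\tilde y$, respectively. Such pairs form the preimage of a neighborhood of $0$ under a homomorphism from $\mathbb Z\times\mathbb R$ to a torus, so they are relatively dense. If $t_2-t_1=L$, then $K$ grows at least like $L^2$, whereas the right side of \eqref{bf} is $O(L)$. This proves (i).

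In case (ii), let $\tilde T$ be a period of $\tilde y$. The pair $(n,n\tau)$ is a return whenever $n(\tau-\tilde\tau)$ is close to $\tilde T\mathbb Z$, which happens for infinitely many $n>0$. Given $L$, take $t_{1,2}=t_0\mp l\tilde T$, with $t_0$ generic and $l$ a large integer. Then $V(t_1)=V(t_2)$. Since the zeros of $\tilde y$ are simple, $Z_{2L}-Z_0$ is bounded independently of $L$ and $l$. But $K\to\infty$ as $L\to\infty$, contradicting \eqref{bf}.
\end{proof}

\subsection{Continuation along the Hopf Branch}

The only equilibrium of \eqref{y} is $0$, and its characteristic equation is $\lambda-\ep\lambda^2+e^{-\lambda\tau}=0$. Roots on the imaginary axis occur exactly for $\tau\in\tau_*+T_*\mathbb Z$, where $T_*=2\pi/\omega_*$. They are the simple roots $\pm i\omega_*$, and they cross the axis transversally because
\[
{\rm Re}\Big(\frac{d\lambda}{d\tau}\Big)^{-1}=\frac{1+2\ep^2\omega_*^2}{\omega_*^2(1+\ep^2\omega_*^2)}>0 .
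\]
Consider the triples $(y,\tau,T)$ given by periodic solutions. Identify $y$ with $y(T\,\cdot)$ and take the closure of this set in $C^1(\mathbb R/\mathbb Z)\times(0,\infty)^2$. We use the global Hopf bifurcation theorem of Wu \cite[Theorem 3.3]{wu}, applied after normalizing the delay to $1$. It states that the closure contains $(0,\tau_*,T_*)$, and that the connected component $\mathcal C$ of this point is either noncompact or contains another triple with $y=0$.

\begin{theorem}\label{noper}
If $0<\ep\le1/4$ and $0<\tau\le\tau_*$, then \eqref{u} has no nonconstant positive periodic solution.
\end{theorem}
\begin{proof}
Suppose that $y^0$ is a periodic solution with delay $\tau^0\le\tau_*$. Let $\mathcal C'$ consist of $(0,\tau_*,T_*)$ and of all unimodal solutions in $\mathcal C$ such that
\begin{equation}\label{prop}
\min y^0<y<\max y^0,\qquad2\tau<T<5\tau,\qquad\tau>\tau_* .
\end{equation}
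These solutions and their limits inherit from $y^0$ all the bounds of Lemma \ref{amp}. We show that $\mathcal C'=\mathcal C$ and that this set is compact, which contradicts the Hopf alternative.

First observe what happens when periodic solutions $(y^j,\tau^j,T^j)$ tend to $(0,\tau,T)$. A subsequence of $y^j/\|y^j\|_{C^1}$ tends in $C^1$ to a nonzero periodic solution of the linearized equation, that is, to a sinusoid of frequency $\omega_*$. Hence $\tau\in\tau_*+T_*\mathbb Z$ and $T\in T_*\mathbb N$. For large $j$, the solution $y^j$ is unimodal exactly when $T=T_*$.

\emph{$\mathcal C'$ is open in $\mathcal C$.} At a periodic solution this is clear, since its zeros are simple. Points of $\mathcal C$ near $(0,\tau_*,T_*)$ and different from it are small unimodal solutions with $3\tau<T<4\tau$. They have $\tau>\tau_*$ by Theorem \ref{short}(I).

\emph{$\mathcal C'$ is closed.} Let $(y,\tau,T)$ be a limit point. If $y=0$, then $T=T_*$ and $\tau\le T_*/2$, so $\tau=\tau_*$. Otherwise $y$ has simple zeros and is therefore unimodal. We must exclude equality in \eqref{prop}.

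Lemma \ref{five} excludes $T=5\tau$, and Theorem \ref{short} excludes $\tau=\tau_*$. If $T=2\tau$, then $f=u-u_\tau$ is a periodic solution of $\ep f''-f'+f=0$. Hence $f=0$, and $y$ has at least four zeros in $[0,T)$, which is false. Finally, if $y$ and $y^0$ have the same maximum or the same minimum, then they are translates by Lemma \ref{cross}(i). By \eqref{y}, $\tau-\tau^0$ is then a period of $y$. This is impossible, since $0<\tau-\tau^0<T$ and $y$ is unimodal.

\emph{$\mathcal C'$ is compact.} The functions $y,y',y''$ are uniformly bounded and $2\tau_*\le2\tau\le T$, so it suffices to bound $T$. The constants $K_j>0$ below are absolute. By unimodality, $\int_0^T|z|\,dt=2(M+N)$ and $\int_0^T|z'|\,dt\le2(\mu+\nu)$. So \eqref{z} and \eqref{sector} give
\begin{equation}\label{L1}
\int_0^T|X|\,dt\le K_1(M+N).
\end{equation}
Since $-\nu\le X'\le\mu$, the same integral is at least $K_2(M^2/N+N^2/M)$. Hence $M+N\le K_3\min\{M,N\}$.

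The zeros of $z$ and $z'$ divide a period into at most four arcs. On each arc, $X$ is either concave and equal to $M$ at one end, or convex and equal to $-N$ at one end. If $X$ is concave on $[0,l]$ with $X(0)=M$, then $\int_0^l|X|\,dt\ge Ml/4$. To see this, integrate over $[0,l/2]$ if $X(l/2)\ge0$, and over $[l/2,l]$ otherwise. It follows that $\int_0^T|X|\,dt\ge\frac T4\min\{M,N\}$. By \eqref{L1}, $T\le4K_1K_3$.
\end{proof}

\section{Traveling Wave Solutions of the Hutchinson Equation \eqref{pde}}

\begin{theorem}\label{main}
Let $\tau\ge0$, and let $\tau_*(c)$ be given by \eqref{taustar}. Equation \eqref{pde} has a wavefront with speed $c$ if and only if $c\ge2$ and $\tau\le\tau_*(c)$. The wavefront is unique up to translation. If $c\ge2$ and $\tau>\tau_*(c)$, then the semi-wavefront approaches at $+\infty$ the translates of a nonconstant periodic wave train of wavelength at least $2\pi c/\omega_*$.
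\end{theorem}
\begin{proof}
The case $\tau=0$ is classical, so let $\tau>0$. By \cite[Theorems 1 and 10]{ht1}, a semi-wavefront exists exactly for $c\ge2$, and it is not a wavefront if $\tau>\tau_*(c)$. It is unique up to translation by \cite{st}.

Let $y(t)=\ln\phi(ct)$, where $\phi$ is the semi-wavefront. Since $u$ is bounded, \eqref{u} shows that $u'$ is bounded. Thus $(y,y')$ is bounded on $[0,\infty)$. Equation \eqref{y} is a monotone cyclic feedback system for $(y,p)$, whose only equilibrium is $0$. The Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite[Theorem 2.1]{ms} gives the following alternative. The omega limit set of $y$ is either a single nonconstant periodic orbit, or it consists of solutions that tend to $0$ as $t\to\pm\infty$.

A solution of the second kind is identically zero. Indeed, $\mathcal C$ contains arbitrarily small periodic solutions, and their phase curves wind around the origin. The phase curve of a nonzero solution tending to $0$ would meet one of them, contrary to Lemma \ref{cross}(ii).

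If $\tau\le\tau_*(c)$, then Theorem \ref{noper} excludes the first alternative, and so $\phi(+\infty)=1$. If $\tau>\tau_*(c)$, then the first alternative must hold, and Lemma \ref{freq} gives the bound on the wavelength.
\end{proof}

In particular, the set of wavefront speeds is $[2,\infty)$ for $\tau\le\pi/2$. It is the bounded interval $[2,\tau_*^{-1}(\tau)]$ for $\pi/2<\tau\le\tau_*(2)$, and it is empty for $\tau>\tau_*(2)=1.8617\ldots$

\section{Discussion}

For the diffusive Hutchinson equation, both ends of an invasion are decided by linearization. The state $0$ determines the admissible speeds, and the state $1$ determines whether the population settles behind the front. Contracting rectangles use only the extreme values of a solution and give conditions independent of the delay. Wright's method also uses slopes and reaches $\tau=3/2$. Here it serves only to bound the amplitude, and the exact threshold comes from Lemmas \ref{corr} and \ref{hardy}, which are sharp for small sinusoidal oscillations.

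Two related questions are not answered here. The first concerns the reaction term $v[1-\vartheta v-(1-\vartheta)v(x,t-\tau)]$. The case $\vartheta>1/2$ is covered by \cite{lr} and the case $\vartheta=0$ by Theorem \ref{main}. For $0<\vartheta\le1/2$ our proof does not apply, because the second relation in \eqref{qr} is no longer linear. The second is whether general positive solutions of \eqref{pde} converge to $1$ when $\tau\le\pi/2$. Our estimates rely on the bound $u'/u<1/a$, which holds for wave trains with $c\ge2$ but is not available for general solutions.

\begin{thebibliography}{99}
\bibitem{bckn} B. B\'anhelyi, T. Csendes, T. Krisztin and A. Neumaier, Global attractivity of the zero solution for Wright's equation, \emph{SIAM J. Appl. Dyn. Syst.} 13 (2014), 537--563.
\bibitem{bj} J. B. van den Berg and J. Jaquette, A proof of Wright's conjecture, \emph{J. Differential Equations} 264 (2018), 7412--7462.
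\bibitem{dn} A. Ducrot and G. Nadin, Asymptotic behaviour of travelling waves for the delayed Fisher-KPP equation, \emph{J. Differential Equations} 256 (2014), 3115--3140.
\bibitem{fhw} T. Faria, W. Huang and J. Wu, Travelling waves for delayed reaction-diffusion equations with global response, \emph{Proc. R. Soc. A} 462 (2006), 229--261.
\bibitem{ft} T. Faria and S. Trofimchuk, Positive travelling fronts for reaction-diffusion systems with distributed delay, \emph{Nonlinearity} 23 (2010), 2457--2481.
\bibitem{gg} P. G\'erard and S. Grellier, The cubic Szeg\H{o} equation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 761--810.
\bibitem{gt} A. Gomez and S. Trofimchuk, Monotone traveling wavefronts of the KPP-Fisher delayed equation, \emph{J. Differential Equations} 250 (2011), 1767--1787.
\bibitem{ht1} K. Has\'{\i}k and S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 3511--3533. Numbering as in arXiv:1206.0484.
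\bibitem{ht2} K. Has\'{\i}k and S. Trofimchuk, An extension of Wright's 3/2-theorem for the KPP-Fisher delayed equation, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3019--3027.
\bibitem{ko} M. K. Kwong and C. Ou, Existence and nonexistence of monotone traveling waves for the delayed Fisher equation, \emph{J. Differential Equations} 249 (2010), 728--745.
\bibitem{lr} G. Lin and S. Ruan, Traveling wave solutions for delayed reaction-diffusion systems and applications to diffusive Lotka-Volterra competition models with distributed delays, \emph{J. Dynam. Differential Equations} 26 (2014), 583--605.
\bibitem{ln} A. L\'opez-Nieto, Periodicity in delayed self-regulation is a predator-prey process, arXiv:2506.07660.
\bibitem{ms} J. Mallet-Paret and G. R. Sell, The Poincar\'e-Bendixson theorem for monotone cyclic feedback systems with delay, \emph{J. Differential Equations} 125 (1996), 441--489.
\bibitem{nu} R. D. Nussbaum, Periodic solutions of analytic functional differential equations are analytic, \emph{Michigan Math. J.} 20 (1973), 249--255.
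\bibitem{st} A. Solar and S. Trofimchuk, A simple approach to the wave uniqueness problem, \emph{J. Differential Equations} 266 (2019), 6647--6660.
\bibitem{wr} E. M. Wright, A non-linear difference-differential equation, \emph{J. Reine Angew. Math.} 194 (1955), 66--87.
\bibitem{wu} J. Wu, Symmetric functional differential equations and neural networks with memory, \emph{Trans. Amer. Math. Soc.} 350 (1998), 4799--4838.
\bibitem{wz} J. Wu and X. Zou, Traveling wave fronts of reaction-diffusion systems with delay, \emph{J. Dynam. Differential Equations} 13 (2001), 651--687.
\end{thebibliography}
\end{document}
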